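\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mY}{m_{\rm Y}}
\newcommand{\mG}{m_{\rm Gd}}
\begin{document}

\title{Site-resolved spin polarisation in ferromagnetic
gadolinium-yttrium alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation is derived for the spin moment on the Y atoms of ferromagnetic
Gd$_x$Y$_{1-x}$ at any composition: $\mY\simeq\Delta\mu+xE_W/h$. Here
$\Delta\mu$ is the excess moment seen in Compton scattering, and $E_W$ and
$h$ are the Weiss energy and the $4f$ exchange field of pure Gd. The
relation is proved, with an explicit error bound, for a random multiband
alloy with self-consistent Stoner fields. It becomes exact for wide bands,
even when the magnetisation is nonlinear in the exchange field. The excess
alone is shown to fix neither the size nor the sign of $\mY$. For
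Gd$_{62.4}$Y$_{37.6}$, published data give the estimate
$\mY=0.29\pm0.03\mu_B$, with about $0.05\mu_B$ more uncertainty from the Gd
parameters. Assigning the whole excess to Y gives $0.43\pm0.08\mu_B$.
\end{abstract}
\maketitle

Yttrium has no moment of its own, yet it transmits magnetic order between
Gd layers \cite{majkrzak} and between the Gd atoms of an alloy. Adding it to
Gd lowers the magnetisation by less than dilution would suggest
\cite{thoburn}, and an orbital origin was proposed for the surplus
\cite{foldeaki}. Duffy {\it et al.} \cite{duffy} then found, by magnetic
Compton scattering, an excess {\it spin} moment of $0.16\pm0.03\mu_B$ per
atom in Gd$_{62.4}$Y$_{37.6}$. They assigned it to Y with the support of a
sixteen-atom LMTO calculation. The area under a Compton profile does not,
however, say which atoms carry the spin. In other alloys that information
has come from a separate dichroism experiment \cite{billington}. Other work
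on Gd-Y has addressed the Fermi surface and the susceptibility
\cite{fretwell,thakor}, and we know of no element-resolved measurement of
the Y moment in this alloy. In this Letter we show how the Y moment follows
from the Compton excess and two properties of pure Gd, without a band
calculation for the alloy. The work is analytical, and all the data used
are taken from the literature.

Pure Gd has a conduction electron moment $m_0=0.63$ \cite{roeland} (moments
are in $\mu_B$). Let $\mG$ and $\mY$ be the mean conduction moments on the
two species in the alloy, and let $M=x\mG+(1-x)\mY$. The measured excess is
\begin{equation}
\Delta\mu=M-xm_0=(1-x)\mY+x(\mG-m_0).
\label{excess}
\end{equation}
Assigning it to Y amounts to setting $\mG=m_0$, which gives
$\mY=0.43\pm0.08$. In terms of the contrast $D=\mG-\mY$ we have instead the
identity
\begin{equation}
\mY=M-xD=\Delta\mu+x(m_0-D).
\label{identity}
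\end{equation}
This is how bulk moments are combined with diffuse neutron scattering, which
measures $D$ \cite{shull,marshall}.

In RKKY theory \cite{kasuya,jensen} the conduction moments are linear in the
$4f$ exchange field. The contrast is then set by the on-site susceptibility,
which also enters the spin-wave energies. A similar linearisation has
recently been used for the species-resolved charges of alloys \cite{ho}.
Linear response of a fixed host cannot simply be assumed here, because it
makes $M$ proportional to $x$ and so predicts $\Delta\mu=0$. The observed
excess is 40\% of $xm_0$. Our aim is to prove that the {\it contrast} stays
linear even when the mean moment does not. That part of the conduction
moment is tied to its own $4f$ spin is already suggested by calculations for
paramagnetic Gd \cite{oroszlany}.

We take an infinite lattice of equivalent sites, with $L$ orbitals on each.
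The occupations $\xi_i$ are independent, equal to 1 (Gd) with probability
$x$ and to 0 (Y) otherwise, with $0<x<1$. The $4f$ spins are classical and
parallel. Electrons of spin $\sigma=\pm1$ fill the negative-energy states of
\begin{equation}
H_\sigma=K+V_\sigma,\qquad V_\sigma=U-\sigma b,
\label{model}
\end{equation}
where $b$ acts on site $i$ as the number
\begin{equation}
b_i=h\xi_i+Im_i,\qquad
m_i=\sum_\sigma\sigma\,\tr\,[\theta(-H_\sigma)]_{ii}.
\label{scf}
\end{equation}
Here $\tr$ is the trace over orbitals, $h>0$ is the $4f$ exchange field and
$I\ge0$ is half the usual Stoner parameter. The real, bounded, periodic
matrix $K$ describes the unsplit bands of Gd. Pure Gd has $U=0$ and
$b_i=b_0=h+Im_0\ge h$. In the alloy, $U$ is {\it any} spin-independent
Hermitian operator. It may include changes in site energies and hopping,
charge transfer and the shift of the Fermi level. We consider any solution
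for which $\xi$, $U$ and $m$ are jointly statistically homogeneous.

Three bounds are assumed. First, the local density of states, an
$L\times L$ matrix, satisfies
$\varrho_i(\varepsilon)=[\delta(\varepsilon-K)]_{ii}\le\rho$. It need not be
smooth. Second, $\|V_\sigma\|\le w$ in both the alloy and pure Gd. Third,
the Stoner enhancements $(1-I\chi)^{-1}$ and $(1-I\chi^\perp)^{-1}$ have
norm at most $s$, where $\chi$ and $\chi^\perp$ are the susceptibilities of
the periodic metal defined in Eqs.~(\ref{chi}) and (\ref{chiperp}). For
$I=0$ we have $s=1$. The expansion parameter is
\begin{equation}
\kappa=\pi\rho w .
\end{equation}
The natural scale of the moments is $L\kappa$; for example,
$m_0\le2L\rho b_0\le2L\kappa/\pi$.

We write $\langle\cdots\rangle$ for the average over sites and
configurations, $\tau(O)=\langle\tr\,O_{ii}\rangle$, and
$\|O\|_2^2=\tau(O^\dagger O)$. On homogeneous operators $\tau$ is a trace
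\cite{bellissard}. It is therefore cyclic, with
$|\tau(OO')|\le\|O\|_2\|O'\|_2$ and $\|OO'\|_2\le\|O\|\,\|O'\|_2$. The
variables $\zeta_i=(\xi_i-x)/\sqrt{x(1-x)}$ have zero mean and unit
variance, and
\begin{equation}
\langle\zeta_im_i\rangle=\sqrt{x(1-x)}\,D .
\label{cov}
\end{equation}
The contrast is thus the overlap of the spin density with white noise. The
nonlinear part of the spin density comes from states near the Fermi level,
and we now show that there are too few of these to follow such noise.

Let $A$ be a real periodic matrix on the sites with absolutely summable
rows, and let $Z$ act on site $i$ as $z_i=(A\zeta)_i$. Let $H=K+V$ be
homogeneous, with $\|V\|\le w$. The operator $V$ may depend on $\zeta$ in
any way. For odd integers $n$, put $g_n=(inw-K)^{-1}$ and
$G_n=(inw-H)^{-1}$, and define the auxiliary Fermi function
\begin{equation}
F(E)=\frac1{e^{\pi E/w}+1}=\frac12+\frac w\pi\sum_n\frac1{inw-E},
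\label{fermi}
\end{equation}
with $n$ and $-n$ summed together. The central estimate is
\begin{multline}
\Bigl|\tau\Bigl(Z\Bigl[\theta(-H)-F(K)-\frac w\pi\sum_ng_nVg_n\Bigr]\Bigr)\Bigr|\\
\le6\|A\|L\kappa^{3/2}.
\label{key}
\end{multline}

To prove it, set $P=g_n^\dagger g_n$. The bound on $\varrho_i$ gives
$P_{ii}\le\kappa/(|n|w^2)$. Since $G_n=g_n(1+VG_n)$ and
$\|VG_n\|\le1/|n|$,
\begin{equation}
\|G_n\|_2\le\Bigl(1+\frac1{|n|}\Bigr)\frac1w\sqrt{\frac{L\kappa}{|n|}} .
\label{G}
\end{equation}
The site matrix $Q_{ij}=\tr(P_{ij}P_{ji})$ is positive semidefinite, because
$\sum c_i^*Q_{ij}c_j={\rm Tr}(c^\dagger PcP)\ge0$. The covariance of $z$ is
$AA^T$, so
\begin{equation*}
\tau(ZPZP)=\langle(AA^TQ)_{ii}\rangle
\le\|A\|^2\langle\tr\,(P_{ii})^2\rangle .
\end{equation*}
By cyclicity, this says that
\begin{equation}
\|g_nZg_n\|_2=\|g_n^\dagger Zg_n\|_2\le\|A\|\frac{\sqrt L\,\kappa}{|n|w^2}.
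\label{gZg}
\end{equation}
Only $K$ and $\zeta$ enter Eq.~(\ref{gZg}), which is why correlations
between $V$ and $\zeta$ do no harm.

Now write $\theta(-H)=F(H)+\phi(H)$. In $F(H)$ we insert the exact identity
$G_n=g_n+g_nVg_n+g_nVG_nVg_n$. Its first two terms are those subtracted in
Eq.~(\ref{key}). The third contributes at most
\begin{multline}
\frac w\pi\sum_n\|g_nZg_n\|_2\,w^2\|G_n\|_2\\
\le\frac2\pi\|A\|L\kappa^{3/2}\sum_{n=1,3,\ldots}(n^{-3/2}+n^{-5/2}).
\label{smooth}
\end{multline}
The two series sum to less than 1.69 and 1.11, so this is below
$2\|A\|L\kappa^{3/2}$. For the remaining part,
$|\phi(E)|=(e^{\pi|E|/w}+1)^{-1}$. For $y\ge0$ we have
$(e^{\pi y}+1)/2\ge e^{3y/2}\ge(1+y^2)^{3/2}$, and hence
$|\phi(E)|\le\frac12w^3(E^2+w^2)^{-3/2}$. It follows that
$\phi(H)=G_1\psi G_1^\dagger$, where $\psi=(H^2+w^2)\phi(H)$ obeys
$\|\psi\|_2\le\frac12w^3\|G_1\|_2\le w^2\sqrt{L\kappa}$. Then
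\begin{align}
|\tau(Z\phi(H))|&\le\|g_1^\dagger Zg_1\|_2\,\|1+VG_1\|^2\,\|\psi\|_2\nonumber\\
&\le4\|A\|L\kappa^{3/2}.
\label{sharp}
\end{align}
Adding Eqs.~(\ref{smooth}) and (\ref{sharp}) proves Eq.~(\ref{key}).

We apply this estimate to the two spin directions and subtract. The terms in
$F(K)$ and $U$ cancel, leaving $m=\chi b+r$, with
\begin{equation}
\chi_{ij}=-\frac{2w}\pi\sum_n\tr\,[(g_n)_{ij}(g_n)_{ji}]
\label{chi}
\end{equation}
and $|\langle z_ir_i\rangle|\le12\|A\|L\kappa^{3/2}$. The matrix $\chi$ is
real and symmetric. Its rows are absolutely summable, since
$\sum_j|\tr\,[(g_n)_{ij}(g_n)_{ji}]|\le L/(nw)^2$. By Wiener's lemma the
same holds for $(1-I\chi)^{-1}$, which we now choose as $A$.
Equation~(\ref{scf}) becomes $m=hA\chi\xi+Ar$. We multiply by $\zeta_i$,
average, and use $\langle\zeta_i(Ar)_i\rangle=\langle z_ir_i\rangle$. With
Eq.~(\ref{cov}) this gives
\begin{equation}
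|D-hX|\le\frac{12sL\kappa^{3/2}}{\sqrt{x(1-x)}},\qquad
X=\langle(A\chi)_{ii}\rangle .
\label{D}
\end{equation}
To this accuracy the contrast depends neither on the composition nor on the
chemical difference $U$.

It remains to relate $X$ to an observable of pure Gd. Define the site matrix
\begin{equation*}
\Pi_{ij}(\varepsilon,\varepsilon')=
\tr\,\{[\delta(\varepsilon-K)]_{ij}[\delta(\varepsilon'-K)]_{ji}\}.
\end{equation*}
Like $Q$, it is positive semidefinite, and its diagonal is
$\tr\,[\varrho_i(\varepsilon)\varrho_i(\varepsilon')]$. With
$E=\varepsilon-b_0$ and $E'=\varepsilon'+b_0$, the unenhanced transverse
susceptibility of the ferromagnet is
\begin{equation}
\chi^\perp=2\iint\frac{\theta(-E)-\theta(-E')}{E'-E}\,\Pi\,
{\rm d}\varepsilon\,{\rm d}\varepsilon'.
\label{chiperp}
\end{equation}
Put $A^\perp=(1-I\chi^\perp)^{-1}$ and
$X^\perp=\langle(A^\perp\chi^\perp)_{ii}\rangle$. Following the method of
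infinitesimal rotations \cite{liechtenstein}, we tilt one $4f$ spin through
a small angle $\alpha$. It exerts a transverse field $h\alpha$, which
induces a transverse moment $hX^\perp\alpha$ on its own site. The restoring
torque is therefore $E_W\alpha$, with
\begin{equation}
E_W=h(m_0-hX^\perp).
\label{weiss}
\end{equation}
This Weiss energy cannot be negative in a stable ferromagnet. In linear
spin-wave theory it is $S=7/2$ times the mean magnon energy.

We have $A^\perp\chi^\perp-A\chi=A^\perp(\chi^\perp-\chi)A$. Also, $\chi$
has the form (\ref{chiperp}) with $F$ in place of the step function and with
$b_0=0$. Thus $\chi^\perp-\chi=\iint(k_1+k_2)\Pi$, where
\begin{align*}
k_1&=2\,\frac{\phi(E)-\phi(E')}{E'-E},\\
k_2&=\frac{2w}\pi\sum_n\,[u_n(\varepsilon)u_n(\varepsilon')-u_n(E)u_n(E')],
\end{align*}
and $u_n(E)=(inw-E)^{-1}$. Since $\Pi$ is positive,
\begin{equation}
|X^\perp-X|\le s^2\iint(|k_1|+|k_2|)\,\langle\Pi_{ii}\rangle\,
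{\rm d}\varepsilon\,{\rm d}\varepsilon'.
\label{XX}
\end{equation}
In each term we bound one integral using $\tr\,\varrho_i\le L\rho$. For the
other we use the Schwarz inequality and $\int\varrho_i=1$, which give, for
any function $f$,
\begin{equation}
\int|f|\,\varrho_i\,{\rm d}\varepsilon\le
\Bigl(\rho\int|f|^2\,{\rm d}\varepsilon\Bigr)^{1/2}.
\label{schwarz}
\end{equation}

For $k_1$, suppose that $|E|\le|E'|$ and put $t=\pi|E|/w$. Then
$|k_1|\le2(2+t)e^{-t}/|E'|$. For opposite signs of $E$ and $E'$ this follows
from $|\phi|\le e^{-t}$. For equal signs it follows on writing
$|E'|=|E'-E|+|E|$ and using also $|\phi'|\le(\pi/w)e^{-t}$ between $E$ and
$E'$. By Eq.~(\ref{schwarz}), the integral of $\varrho_i/|E'|$ over
$|E'|\ge|E|$ is at most $\sqrt{2\rho/|E|}$. Counting both orderings of $|E|$
and $|E'|$, the contribution of $k_1$ to the integral in Eq.~(\ref{XX}) is
at most
\begin{equation*}
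4L\rho\int_{-\infty}^{\infty}(2+t)e^{-t}\sqrt{\frac{2\rho}{|E|}}\,{\rm d}E
=20L\rho\sqrt{2\rho w},
\end{equation*}
which is below $5.1L\kappa^{3/2}/w$.

In $k_2$, each bracket is a sum of two products. In each product one factor
is a difference $u_n(\varepsilon)-u_n(\varepsilon\pm b_0)$, whose modulus
has integral at most $\pi b_0/(|n|w)\le\pi/|n|$. The other is a single
$u_n$, for which Eq.~(\ref{schwarz}) gives $\sqrt{\kappa/|n|}/w$. The
contribution of $k_2$ is thus at most
$(8/\pi)(1.69)L\kappa^{3/2}/w<4.4L\kappa^{3/2}/w$. Since $h\le w$,
\begin{equation}
h|X^\perp-X|\le10s^2L\kappa^{3/2}.
\label{X}
\end{equation}

Combining Eqs.~(\ref{identity}), (\ref{D}), (\ref{weiss}) and (\ref{X}), we
obtain our main result,
\begin{equation}
\mY=\Delta\mu+x\,\frac{E_W}{h}+R,
\label{result}
\end{equation}
where the remainder $R=x(hX^\perp-D)$ obeys
\begin{equation}
|R|\le\Bigl(12s\sqrt{\frac{x}{1-x}}+10xs^2\Bigr)L\kappa^{3/2}.
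\label{remainder}
\end{equation}
At fixed $x$ and $s$, this is smaller than the scale of the moments by a
factor of order $\sqrt\kappa$. No supercell or coherent potential
approximation has been made. Because Gd is a stable ferromagnet, it follows
that $\mY\ge\Delta\mu-|R|$, whatever the values of $E_W$ and $h$.

Both terms in Eq.~(\ref{result}) are needed at leading order. To show this
we calculate $\Delta\mu$ when $I=0$ and the two species differ only in their
$4f$ field. At fixed electron number the Fermi level $E_F$ of the alloy lies
within $h$ of that of Gd. We take $w=3h$ and $\kappa\le1$. Let
$H_\lambda=K-\sigma h[x+\lambda(\xi-x)]$, with $0\le\lambda\le1$. Let $f$
fall smoothly from 1 to 0 over an interval of width $\eta\le h$ just above,
or just below, $E_F$. Then
\begin{equation*}
\frac{{\rm d}\,\tau(f(H_\lambda))}{{\rm d}\lambda}=\sigma h\int f''(\nu)\,
\tau\bigl((\xi-x)\,\theta(\nu-H_\lambda)\bigr)\,{\rm d}\nu .
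\end{equation*}
We apply Eq.~(\ref{key}) with $A=1$ and $V=H_\lambda-K-\nu$. The subtracted
terms do not depend on $\nu$, because $\langle\zeta_i\rangle=0$, and they
drop out because $\int f''=0$. The derivative is therefore
$O(L\kappa^{3/2}h/\eta)$. The two choices of $f$ bracket the sharp step, and
at $\lambda=0$ their traces differ from its trace by at most $L\rho\eta$.
With $\eta=h\kappa^{1/4}$, each spin population thus agrees to
$O(L\kappa^{5/4})$ with that of the periodic metal in a uniform field $xh$.
Restoring the electron number of that metal moves both populations in the
same direction, so each changes by only $O(L\kappa^{5/4})$. If $M_0(y)$ is
its moment in a uniform field $y$, then
\begin{equation}
\Delta\mu=M_0(xh)-xM_0(h)+O(L\kappa^{5/4}).
\label{curvature}
\end{equation}
In this case the excess measures the curvature of the host's magnetisation
curve.

Two examples follow, both to leading order in $\kappa$. First let each
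orbital have a rectangular density of states of height $\rho$ and fractional
filling $p$. Then $M_0(y)=2L\rho y$, so $\Delta\mu=0$. The estimate for
$k_1$ allows $F$ to be replaced by a step in $X$, and direct integration
gives $D=4L\rho h\Lambda$, with $\Lambda=-p\ln p-(1-p)\ln(1-p)$. Hence
$\mY=xm_0(1-2\Lambda)$, which is $0.35xm_0$ at $p=0.1$. The Y atoms are
polarised although there is no excess.

Next take a half-filled rectangular band of height $\rho/2$, raised to
$\rho$ for $|\varepsilon|<a=xh/4$. Then $M_0(y)=L\rho(y+a)$ for $y\ge a$, so
$\Delta\mu=(1-x)L\rho a$ is positive and of order $L\kappa$. The narrow peak
changes $hX$ only by $O(L\kappa^2|\ln\kappa|)$, so $D=2L\rho h\ln2$ and
$\mY=L\rho xh(\frac54-2\ln2)<0$. Here a positive excess accompanies an {\it
antiparallel} Y moment. In this example $E_W<0$, so the stability of the
parent ferromagnet is an essential part of the inference from $\Delta\mu$ to
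$\mY$.

We now apply Eq.~(\ref{result}) to Gd$_{62.4}$Y$_{37.6}$, neglecting $R$.
The paramagnetic Curie temperature of Gd is $\Theta=317$~K \cite{nigh}. In a
Heisenberg description this corresponds to
$E_W=3k_B\Theta S/(S+1)=64$~meV. Photoemission gives a band splitting
$2b_0=0.85$~eV \cite{kim}, so that $h\le0.425$~eV. The local $4f$-$5d$ and
$5d$-$5d$ exchange integrals are roughly 0.1 and 0.5~eV \cite{brooks}. The
first, multiplied by $S$, gives $h\approx0.35$~eV, and the second gives
$h=b_0-Im_0\approx0.27$~eV. With the mean value, $h=0.31$~eV,
\begin{equation}
\mY=0.29\pm0.03\,\mu_B .
\label{number}
\end{equation}
The quoted error is that of the Compton measurement. It is 2.7 times smaller
than the error on $\Delta\mu/(1-x)$, because $\Delta\mu$ enters
Eq.~(\ref{result}) with unit coefficient.

Table~\ref{moments} shows how this value depends on the inputs. The largest
admissible $h$ gives $\mY=0.25$. The smaller estimate of $h$, combined with
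the classical relation $E_W=3k_B\Theta$, gives 0.35. The LMTO results of
Ref.~\cite{duffy}, which were not used in Eq.~(\ref{number}), provide a
check. Their $s$, $p$ and $d$ moments add up to 0.710 on Gd and 0.329 on Y,
so that $D=0.38$. The prediction from pure Gd is $D=m_0-E_W/h=0.42$, whereas
assigning the whole excess to Y requires $D=0.20\pm0.08$. Our estimate
places about two thirds of the excess on Y and the rest on Gd. The Gd share
is tentative: the LMTO calculation starts from a larger moment in pure Gd,
0.75, and finds a slight fall on alloying.

Equations~(\ref{result}) and (\ref{remainder}) are proved for the model, but
Eq.~(\ref{number}) is an estimate. For Gd, $\rho\sim0.2$~eV$^{-1}$ and
$w\sim0.5$~eV give $\kappa\sim0.3$. The worst-case bound (\ref{remainder})
then exceeds the moment itself, so the neglect of $R$ rests on the
asymptotic result and on the comparison just made. The model also takes $h$
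and $I$ to be independent of orbital, and $I$ to be independent of species.
It omits spin-orbit coupling, chemical short-range order and correlations
beyond the Stoner field. Finally, we have treated the Compton data, which
were taken at 70~K and scaled to the $4f$ signal, as ground-state values.

In conclusion, the difference between the Gd and Y conduction moments in a
wide-band random alloy is fixed, to leading order, by the properties of pure
Gd. This turns the Compton excess into a site-resolved moment at every
ferromagnetic composition. For Gd$_{62.4}$Y$_{37.6}$ it supports the finding
of Duffy {\it et al.} that Y is polarised parallel to Gd, and puts the
moment near $0.3\mu_B$ per Y atom. It also predicts that
$(\mY-\Delta\mu)/x$ is nearly independent of composition and close to
$0.2\mu_B$, which could be tested by combining Compton scattering with
dichroism at the Y $L$ edges.

\begin{table}[h]
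\caption{Conduction moments in Gd$_{62.4}$Y$_{37.6}$, in $\mu_B$ per atom.
The first five rows use $\Delta\mu=0.16\pm0.03$ and $m_0=0.63$. The Compton
error on $\mY$ is $\pm0.03$ in the first four rows and $\pm0.08$ in the
fifth. The last row sums the $s$, $p$ and $d$ moments calculated in
Ref.~\cite{duffy} for $x=0.625$.}
\label{moments}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Method & $E_W$ (meV) & $h$ (eV) & $D$ & $\mG$ & $\mY$\\
\hline
Eq.~(\ref{result}) & 64 & 0.31 & 0.42 & 0.71 & 0.29\\
Eq.~(\ref{result}) & 64 & 0.425 & 0.48 & 0.73 & 0.25\\
Eq.~(\ref{result}) & 82 & 0.27 & 0.33 & 0.68 & 0.35\\
Eq.~(\ref{identity}), LMTO $D$ & & & 0.38 & 0.70 & 0.32\\
All excess on Y & & & 0.20 & 0.63 & 0.43\\
LMTO & & & 0.38 & 0.71 & 0.33\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
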